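\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.75em}{}[.]

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Xa}{\mathcal X_a}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Series Representation of\\
Ricci-flat Metrics on Kummer K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu, Liu, Xiao and Yau expanded the Ricci-flat metric of a Kummer K3
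surface near its orbifold limit in a convergent series, generated by an
explicit Green operator \(G_a\). We give a short proof of their theorem
for the same background, recursion and norms. We obtain \(G_a\) from two
kernels, that of the flat torus and Page's closed-form kernel on the
Eguchi--Hanson space, through one Neumann series of ratio \(O(a^3)\).
No separation of variables or boundary matching is needed. The same
formula bounds \(G_a\) by \(O(|\log a|)\), in place of \(O(a^{-1})\).
The bound on the correction to the metric improves accordingly from
\(O(a^3)\) to \(O(a^4|\log a|)\).
\end{abstract}

\section{Introduction}

Each K\"ahler class on a K3 surface contains exactly one Ricci-flat
K\"ahler metric, but Yau's existence proof~\cite{Yau} gives no formula
for it. Fu, Liu, Xiao and Yau~\cite[Theorem~1.1]{FLXY} recently obtained
a formula, in the form of a convergent series, for classes close to the
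orbifold limit of a Kummer surface. Most of their proof is spent on
constructing and then estimating the Green operator of a background
metric. We show that one short argument does both.

We keep their setting. Put \(T=\mathbb C^2/(\mathbb Z+\ii\mathbb Z)^2\),
with flat form \(\omega_0=\frac{\ii}{2}\sum dz_j\wedge d\bar z_j\). The
minimal resolution \(\pi:X\to T/\{\pm1\}\) replaces the singular points
\(p_1,\dots,p_{16}\) by curves \(E_1,\dots,E_{16}\). The Euclidean volume
form extends to a smooth volume form \(\mu\) on \(X\), of total mass
\(1/2\). For small \(a>0\), consider
\[
\alpha_a=\pi^*[\omega_0]-\frac{\pi a^2}{2}\sum_{\nu=1}^{16}[E_\nu],
\qquad c_a=1-8\pi^2a^4 .
\]

The idea of approximating the Ricci-flat metric by inserting sixteen
Eguchi--Hanson spaces~\cite{EH} into the flat quotient goes back to
Page~\cite{PageK3} and Gibbons--Pope~\cite{GP}. Rigorous versions are due
to Kobayashi~\cite{Kobayashi}, LeBrun--Singer~\cite{LS} and
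Donaldson~\cite{Donaldson}; further estimates were obtained by
Lye~\cite{Lye} and Jiang~\cite{Jiang}. The approximation
\(\omega_a\in\alpha_a\) chosen in~\cite{FLXY}, and denoted there by
\(\omega_a^{\mathrm{mod}}\), is recalled in Section~\ref{sec:background}.
It has volume form \(dV_a=\omega_a^2/2=(1-\beta_a)\mu\), with an explicit
function \(\beta_a\). The Calabi--Yau potential is the smooth function
\(v_a\), provided by Yau's theorem, for which
\begin{equation}\label{eq:CY}
\omega_{\mathrm{CY},a}=\omega_a+\ddc v_a>0,\qquad
\tfrac12\omega_{\mathrm{CY},a}^2=c_a\mu,\qquad \int_Xv_a\,dV_a=0 .
\end{equation}
Set
\[
f_a=\frac{c_a\mu}{dV_a}-1,\qquad
A_a=-\Lambda_{\omega_a}\ddc=-\tfrac12\Delta_{\omega_a},\qquad
Q_a(u,v)=\frac{\ddc u\wedge\ddc v}{\omega_a^2}.
\]
On expanding the square, the equation
\(\frac12(\omega_a+\ddc u)^2=c_a\mu\) becomes
\begin{equation}\label{eq:MA}
A_au=-f_a+Q_a(u,u).
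\end{equation}
Let \(\Pi_a\) denote the \(dV_a\)-average, and let \(G_a\) be the inverse
of \(A_a\) on functions of zero average. Fix \(0<\alpha<1\). We write
\(\|\cdot\|\) for the scale-adapted norm \(C^{0,\alpha}_{\mathrm{sc}}\) of
Section~\ref{subsec:norms}, and give
\(\Xa=C^{2,\alpha}(X,\mathbb R)/\mathbb R\) the norm
\(\|u\|_{\Xa}=\|\omega_a^{-1}\ddc u\|\).

\begin{theorem}[Series for the Calabi--Yau metric]\label{thm:main}
There are constants \(a_0,C_1,C_2>0\) such that the following holds for
\(0<a<a_0\). The Green operator is given by the convergent series
\begin{equation}\label{eq:green}
G_af=(I-\Pi_a)\,P_a\sum_{j=0}^\infty K_a^j\bigl((1-\beta_a)f\bigr),
\end{equation}
where \(P_a\) and \(K_a\) are the explicit operators
\eqref{eq:parametrix}. The functions
\begin{equation}\label{eq:recursion}
U_{a,1}=-G_af_a,\qquad
U_{a,n}=G_a\sum_{j=1}^{n-1}Q_a(U_{a,j},U_{a,n-j})\quad(n\ge2)
\end{equation}
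satisfy, with \(\Cat_m=\frac1{m+1}\binom{2m}{m}\),
\begin{equation}\label{eq:coefficients}
\|U_{a,n}\|_{\Xa}
\le\Cat_{n-1}C_1^nC_2^{n-1}a^{4n}|\log a|^{2n-1}
\le\Cat_{n-1}C_1^nC_2^{n-1}a^{2n+1}.
\end{equation}
Their series converges absolutely in \(\Xa\), and
\[
v_a=\sum_{n=1}^\infty U_{a,n},\qquad
\omega_{\mathrm{CY},a}=\omega_a+\ddc\sum_{n=1}^\infty U_{a,n},\qquad
\|v_a\|_{\Xa}\le2C_1a^4|\log a|\le2C_1a^3 .
\]
\end{theorem}

The bounds with \(a^{2n+1}\) and \(a^3\) are those
of~\cite[Theorem~1.1]{FLXY}. The operator \(G_a\), and hence each
\(U_{a,n}\), is the same as in that paper. Only the formula that
specifies \(G_a\) is different.

The operator \(P_a\) solves the linear equation approximately, in two
steps. It first removes the source near the exceptional curves, using the
Eguchi--Hanson Green kernel. It then inverts what is left on the flat
torus. The flat solution is even, so it has no linear term at \(p_\nu\).
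It can therefore be made constant on a ball of radius \(2a\) while its
Hessian stays bounded. The resulting error decays like \(a^4/r^4\) in the
distance \(r\) from the singular points, and so it is small in a weighted
norm.

In~\cite{FLXY}, the surface is instead cut along sixteen hypersurfaces.
The pieces are treated by periodic multipoles and by Frobenius and
Volterra series in each spherical mode. They are joined using
Dirichlet-to-Neumann maps and Schur complements, and the bound
\(O(a^{-1})\) requires a further heat-semigroup argument. The companion
paper~\cite{Schoen}, on a threefold, joins the pieces by a boundary
transmission series, but still uses separated modes and a separate proof
of the estimates. None of these tools appears below. Earlier expansions
of K3 metrics, based on hyper-K\"ahler quotients, are due to
Kachru--Tripathy--Zimet~\cite{KTZ}.

Several ingredients of our proof are known. The background, the recursion
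and its Catalan majorant come from~\cite{FLXY}. The Green function of the
Eguchi--Hanson metric was found in closed form by Page~\cite{PageGreen};
see also Atiyah~\cite{Atiyah}. Patching model inverses and correcting by
a Neumann series is a standard gluing device, used for example
in~\cite{Donaldson,Szekelyhidi}. What we add is the
form~\eqref{eq:convex} of Page's kernel, which reduces the estimates to
one elementary integral, and a patching that works in the unweighted
Hessian norm of \(\Xa\). No result of~\cite{FLXY} is assumed, and Page's
formula is verified directly. Beyond Yau's theorem, which only serves to
define \(v_a\), the analysis uses Schauder theory and the maximum
principle.

Section~\ref{sec:background} recalls the background and the norms.
Section~\ref{sec:construction} defines \(P_a\) and \(K_a\), and
Section~\ref{sec:estimates} proves~\eqref{eq:green} together with the
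Green estimate. Section~\ref{sec:series} sums the recursion. The appendix
checks the Eguchi--Hanson kernel. Throughout, \(a\) is small, and \(C\)
denotes constants independent of \(a\).

\section{The Kummer background and its residual}\label{sec:background}

\subsection{The Eguchi--Hanson metric}
Let \(M\) be the minimal resolution of \(\mathbb C^2/\{\pm1\}\), and write
\(\rho=r^2=|z|^2\). Given a function \(F(\rho)\), choose \(\Phi(\rho)\)
with \(2\rho\,d\Phi/d\rho=F\). Relative to \(\omega_0\), the form
\(\ddc\Phi\) has eigenvalues
\begin{equation}\label{eq:eigenvalues}
dF/d\rho\ \text{ on }\mathbb Cz,\qquad
F/\rho\ \text{ on }(\mathbb Cz)^\perp .
\end{equation}
The Eguchi--Hanson metric is obtained by taking for \(F\) the function
\[
R=\sqrt{\rho^2+a^4}.
\]
Its eigenvalues are \(\rho/R\) and \(R/\rho\), so its volume form is the
Euclidean one, again denoted by \(\mu\). Its potential is
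\(\frac{a^2}2\log\rho\) plus a smooth function of \(\rho^2\). In the chart
\(t=z_1^2\), \(\xi=z_2/z_1\) of \(M\), we have \(\rho=|t|(1+|\xi|^2)\), so
\(\Phi-\frac{a^2}2\log|t|\) is smooth. Hence the form extends smoothly to
\(M\). The extension is positive because \(\mu\) has no zeros.

\subsection{The background, its class and its residual}
On \(X\), let \(r\) be the flat distance to the nearest \(p_\nu\). Fix a
nonzero smooth function \(\psi\ge0\) supported in an interval
\([r_1,r_4]\subset(0,1/8)\); the bump function of~\cite{FLXY} is one such
choice. With \(I_\psi=\int_0^\infty t^3\psi(t)\,dt\), put
\begin{equation}\label{eq:background}
F^2=\rho^2+\frac{a^4}{I_\psi}\int_r^\infty t^3\psi(t)\,dt,
\qquad \beta_a=\frac{a^4\psi(r)}{4I_\psi}.
\end{equation}
The corresponding form \(\ddc\Phi\) is Eguchi--Hanson for \(r\le r_1\) and
equals \(\omega_0\) for \(r\ge r_4\), so it defines a closed form
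\(\omega_a\) on \(X\). The eigenvalues~\eqref{eq:eigenvalues} have product
\(1-\beta_a\). Thus \(\omega_a\) is K\"ahler for small \(a\), and
\(dV_a=(1-\beta_a)\mu\).

Normalize \(\Phi-\rho/2\) to vanish for \(r\ge r_4\). The
Poincar\'e--Lelong formula \(\ddc\log|t|=\pi[t=0]\) gives the identity of
currents
\[
\pi^*\omega_0+\ddc(\Phi-\rho/2)=\omega_a+\frac{\pi a^2}2\sum_\nu[E_\nu],
\]
so \([\omega_a]=\alpha_a\). Moreover,
\(\int_X\beta_a\mu=16\pi^2\int_0^\infty\beta_ar^3\,dr=4\pi^2a^4\).
Therefore
\begin{equation}\label{eq:residual}
f_a=\frac{\beta_a-8\pi^2a^4}{1-\beta_a},\qquad \int_Xf_a\,dV_a=0 .
\end{equation}

\subsection{Norms and local estimates}\label{subsec:norms}
Let \(s=(r^4+a^4)^{1/4}\). On \(M\), this is \(\sqrt R\). On \(X\), we
have \(a\le s\le1\), and \(s\) is uniformly Lipschitz for \(\omega_a\). On
\(\{r\le4a\}\), dilation identifies \(a^{-2}\omega_a\) with a fixed metric
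on a fixed compact set. On \(\{r\ge a\}\), formula~\eqref{eq:background}
gives, in flat coordinates,
\begin{equation}\label{eq:decay}
C^{-1}\omega_0\le\omega_a\le C\omega_0,\qquad
|\partial^k(\omega_a-\omega_0)|\le C_ka^4r^{-4-k}.
\end{equation}
Fix a small \(c>0\), and let \(B_x\) be the \(\omega_a\)-ball of radius
\(cs(x)\) about \(x\). By these two descriptions, the doubled ball
\(2B_x\) has holomorphic coordinates in which \(s(x)^{-2}\omega_a\), its
inverse and its derivatives are bounded independently of \(x\) and \(a\).

For a tensor \(\Theta\), define
\[
\|\Theta\|=\sup|\Theta|
+\sup_{0<d(x,y)<cs(x,y)}s(x,y)^\alpha\,
\frac{|\Theta(x)-\Theta(y)|}{d(x,y)^\alpha},
\qquad s(x,y)=\min\{s(x),s(y)\},
\]
where values are compared by parallel transport. A subscript restricts
the norm to a subset. Changing \(c\), or replacing \(s\) by a comparable
function, changes the norm by a bounded factor. In particular, it is
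uniformly equivalent to the norm \(C^{0,\alpha}_{\mathrm{sc}}\)
of~\cite{FLXY}. The norm is submultiplicative and can be estimated one
ball \(B_x\) at a time. On \(\{r\ge a\}\) it is at most a constant times
the flat \(C^{0,\alpha}\) norm, and the two are uniformly equivalent where
\(r\) is bounded below. Directly from the definitions,
\begin{equation}\label{eq:elementary}
\|s\|\le C,\qquad \|s^{-1}\|\le Ca^{-1},\qquad \|f_a\|\le Ca^4 .
\end{equation}

It is convenient to replace \(A_a\) by
\[
L_au=(1-\beta_a)A_au=-\frac{\ddc u\wedge\omega_a}{\mu},
\]
for which \(\int_X(L_au)\mu=0\). We use the interior Schauder
estimate~\cite[Corollary~6.3]{GT}: for a second-order elliptic operator
\(L\) and Euclidean domains \(V'\Subset V\),
\[
\|u\|_{C^{2,\alpha}(V')}\le
C\bigl(\|Lu\|_{C^{0,\alpha}(V)}+\sup\nolimits_V|u|\bigr).
\]
Here \(C\) depends only on \(\alpha\), the domains, the ellipticity
constant and the \(C^{0,\alpha}\) norms of the coefficients. Applied to
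\(s(x)^{-2}(u-u(x))\) on the rescaled ball, it gives
\begin{equation}\label{eq:schauder}
\|\ddc u\|_{B_x}\le
C\Bigl(\|L_au\|_{2B_x}+s(x)^{-1}\sup_{2B_x}|\nabla u|\Bigr).
\end{equation}
We also recall that the Laplacian of a closed connected manifold is an
isomorphism from \(C^{2,\alpha}\) to \(C^{0,\alpha}\) on functions of zero
mean. For fixed \(a\), it follows that \(\|\cdot\|_{\Xa}\) is equivalent
to the \(C^{2,\alpha}\) norm of the mean-zero representative. In
particular, \(\Xa\) is complete.

\section{Explicit construction of the parametrix}\label{sec:construction}

\subsection{The flat kernel}
On mean-zero functions on \(T\), the inverse \(G_0\) of
\(L_0=-\frac12\Delta_{\omega_0}\) is convolution with
\[
\int_0^\infty\Bigl(\sum_{m\in\mathbb Z^4}
\frac{e^{-|x+m|^2/(2t)}}{(2\pi t)^2}-1\Bigr)dt .
\]
Equivalently, it divides the Fourier coefficient of index \(n\ne0\) by
\(2\pi^2|n|^2\). It is bounded from \(C^{0,\alpha}\) to \(C^{2,\alpha}\)
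and preserves even functions.

\subsection{The Eguchi--Hanson kernel}
Represent \(x,y\in M\) by \(z,w\in\mathbb C^2\). Let \(\rho,R\) denote
values at \(x\), and \(\rho',R'\) values at \(y\). Using the Hermitian
product of \(\mathbb C^2\), set
\begin{equation}\label{eq:D}
\begin{gathered}
N=R+R',\qquad q=1-\frac{|\langle w,z\rangle|^2}{\rho\rho'}\in[0,1],\\
D=\rho^2+\rho'^2+2(RR'+a^4)q-2\operatorname{Re}\bigl(\langle w,z\rangle^2\bigr).
\end{gathered}
\end{equation}
These functions are symmetric and \(U(2)\)-invariant. They are smooth on
\(M\times M\), because \(\rho^2\) and \(z_iz_j\) are smooth on \(M\), and
\(q\) is pulled back from \(\mathbb P^1\times\mathbb P^1\).

If we rotate so that \(z=(r,0)\), then \(|w_2|^2=q\rho'\) and
\(w_1^2=(1-q)\tau\) for some \(\tau\in\mathbb C\) with \(|\tau|=\rho'\).
Since \(N^2=\rho^2+\rho'^2+2(RR'+a^4)\), we obtain
\begin{equation}\label{eq:convex}
D=qN^2+(1-q)\lambda^2,\qquad \lambda=|\tau-\rho|\le N .
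\end{equation}
Hence \(0\le D\le N^2\), and \(D\) vanishes exactly on the diagonal.

\begin{lemma}[Page's kernel]\label{lem:page}
For the Eguchi--Hanson metric, the function
\[
\Gamma_a(x,y)=\frac{N}{\pi^2D}
\]
has leading singularity \(1/(2\pi^2d(x,y)^2)\) and satisfies
\[
-\tfrac12\Delta_x\Gamma_a(x,y)=\delta_y,\qquad
|\nabla_x\Gamma_a(x,y)|\le s(x)\,ND^{-3/2}.
\]
\end{lemma}

The proof is a direct differentiation, given in Appendix~\ref{app:kernel}.
For compactly supported \(h\in C^{0,\alpha}(M)\), write
\(\Gamma_ah=\int_M\Gamma_a(\cdot,y)h(y)\mu(y)\). Like any Newtonian
potential, this may be differentiated once under the integral sign. It
solves \(-\frac12\Delta\Gamma_ah=h\), and is locally \(C^{2,\alpha}\) by
elliptic regularity.

\subsection{The parametrix}
Fix a smooth function \(0\le\chi\le1\) equal to \(1\) on \([0,2]\) and to
\(0\) on \([3,\infty)\), and write
\(\chi_\varepsilon=\chi(r/\varepsilon)\). Put \(\delta=r_1/4\), so that
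\(\omega_a\) is Eguchi--Hanson on \(\{r\le4\delta\}\), and assume
\(2a\le\delta\). For a function \(h\) on \(X\) and an even function
\(\phi\) on \(T\), define, near each \(E_\nu\),
\[
S_ah=\chi_\delta\,\Gamma_a(\chi_\delta h),\qquad
J_a\phi=\phi-\chi_a\bigl(\phi-\phi(p_\nu)\bigr).
\]
Elsewhere set \(S_ah=0\) and \(J_a\phi=\phi\). The function \(J_a\phi\) is
locally constant on \(\{r\le2a\}\), so it is as regular on \(X\) as
\(\phi\) is on \(T\).

Let \(\mathcal Z\) be the space of \(h\in C^{0,\alpha}(X)\) with
\(\int_Xh\mu=0\). For \(h\in\mathcal Z\), the function \(h-L_aS_ah\) lies
in \(\mathcal Z\) and vanishes on \(\{r\le2\delta\}\). It is therefore an
even H\"older function of zero mean on \(T\), and we may define
\begin{equation}\label{eq:parametrix}
P_a=S_a+J_aG_0(I-L_aS_a),\qquad K_a=I-L_aP_a .
\end{equation}
The operator \(P_a\) maps \(\mathcal Z\) to \(C^{2,\alpha}(X)\), and
\(K_a\) maps \(\mathcal Z\) to itself.

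\section{Estimates for the global Green operator}\label{sec:estimates}

\subsection{Potentials on the Eguchi--Hanson space}
By~\eqref{eq:convex}, \(D\) is an affine function of \(q\). This makes the
kernel easy to integrate.

\begin{lemma}[Potential estimates]\label{lem:potential}
Let \(h\in C^{0,\alpha}(M)\) be supported in \(\{r\le1\}\). Then, on
\(\{r\le1\}\),
\[
r\,|\Gamma_ah|\le C\sup\bigl(r^3|h|\bigr),\qquad
|\nabla\Gamma_ah|\le C|\log a|\,s\,\sup|h| .
\]
\end{lemma}

\begin{proof}
Fix \(x\), and use the variables \(q,\tau\) of~\eqref{eq:convex}. With
\(\theta_j=\arg w_j\), the Euclidean measure is
\(\frac14\rho'\,d\rho'\,dq\,d\theta_1\,d\theta_2\), and
\(\tau=\rho'e^{2\ii\theta_1}\). After integration in \(\theta_2\), the
measure \(\mu(y)\) on the quotient becomes \(\frac\pi4\,dq\,dA(\tau)\),
where \(dA\) is area in \(\mathbb C\). Both \(N\) and \(\lambda\) are
independent of \(q\), so
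\[
\int_0^1D^{-3/2}\,dq=\frac{2}{\lambda N(N+\lambda)} .
\]
We have \(\Gamma_a\le N^2D^{-3/2}\) and \(N\ge a^2\). Together with
Lemma~\ref{lem:page}, this gives
\[
\int_0^1\Gamma_a\,dq\le\frac2\lambda,\qquad
\int_0^1|\nabla_x\Gamma_a|\,dq\le\frac{2s(x)}{\lambda(a^2+\lambda)} .
\]
It remains to integrate in \(\tau\). Since \(r(y)^3=|\tau|^{3/2}\), the
two claims follow from
\[
\int_{\mathbb C}\frac{dA(\tau)}{|\tau-\rho|\,|\tau|^{3/2}}
=\frac{C}{\sqrt\rho},\qquad
\int_{\lambda\le2}\frac{dA(\tau)}{\lambda(a^2+\lambda)}
=2\pi\log\Bigl(1+\frac2{a^2}\Bigr).
\]
The first integral converges and is evaluated by scaling. The second is
computed in polar coordinates centered at \(\rho\).
\end{proof}

\subsection{The parametrix and its error}
We now follow a source through the steps of~\eqref{eq:parametrix}.

\begin{proposition}[Parametrix estimates]\label{prop:parametrix}
For \(h\in\mathcal Z\),
\[
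\|P_ah\|_{\Xa}\le C|\log a|\,\|h\|,\qquad
\|s^4K_ah\|\le Ca^4\|s^3h\| .
\]
\end{proposition}

\begin{proof}
Put \(\sigma=\|s^3h\|\), so that \(\sigma\le C\|h\|\).

\emph{The local solution.} Near \(E_\nu\), let
\(u=\Gamma_a(\chi_\delta h)\). On the fixed annulus
\(\{\delta\le r\le4\delta\}\), the first bound of
Lemma~\ref{lem:potential} gives \(|u|\le C\sigma\). On the same annulus,
\(L_au=\chi_\delta h\) has H\"older norm at most \(C\sigma\). By the
interior Schauder estimate, \(u\) has \(C^{2,\alpha}\) norm at most
\(C\sigma\) near the support of \(d\chi_\delta\). Hence
\[
\tilde h:=h-L_aS_ah
=(1-\chi_\delta^2)h+\nabla\chi_\delta\cdot\nabla u
+\tfrac12u\,\Delta\chi_\delta
\]
satisfies \(\|\tilde h\|_{C^{0,\alpha}(T)}\le C\sigma\). Next, insert the
second bound of Lemma~\ref{lem:potential} into~\eqref{eq:schauder}. This
gives \(\|\ddc u\|_{B_x}\le C|\log a|\,\|h\|\) whenever
\(r(x)\le3\delta\). The terms of \(\ddc(\chi_\delta u)\) containing
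derivatives of \(\chi_\delta\) have norm at most \(C\sigma\), so
\begin{equation}\label{eq:S}
\|S_ah\|_{\Xa}\le C|\log a|\,\|h\| .
\end{equation}

\emph{The flat solution.} The function \(\phi=G_0\tilde h\) satisfies
\(\|\phi\|_{C^{2,\alpha}(T)}\le C\sigma\). It is even about each
two-torsion point, so \(d\phi(p_\nu)=0\). By Taylor's formula, the
rescaled function
\[
z\longmapsto a^{-2}\bigl(\phi(p_\nu+az)-\phi(p_\nu)\bigr)
\]
has \(C^{2,\alpha}\) norm at most \(C\sigma\) on \(\{|z|\le4\}\). The
operator \(J_a\) multiplies this function by the fixed cutoff
\(1-\chi(|z|)\), which vanishes for \(|z|\le2\), and leaves \(\phi\)
unchanged on \(\{r\ge3a\}\). Therefore
\begin{equation}\label{eq:J}
\|J_a\phi\|_{\Xa}\le C\sigma .
\end{equation}
Adding \eqref{eq:S} and \eqref{eq:J} proves the first assertion.

\emph{The error.} By definition, \(K_ah=\tilde h-L_aJ_a\phi\). On
\(\{r\le4a\}\), we have \(\tilde h=0\) and \(s^4\) has norm at most
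\(Ca^4\). So the second assertion holds there by~\eqref{eq:J}. On
\(\{r\ge3a\}\), we have \(J_a\phi=\phi\) and \(\tilde h=L_0\phi\), so
\[
K_ah=\frac{\ddc\phi\wedge(\omega_a-\omega_0)}{\mu}.
\]
There it holds by~\eqref{eq:decay}.
\end{proof}

\subsection{The Neumann series}
The error gains one power of the weight \(s\). This gives the formula and
the estimate for \(G_a\) at the same time.

\begin{theorem}[Green formula and estimate]\label{thm:green}
Let \(a\) be small, and let \(f\in C^{0,\alpha}(X)\) have zero
\(dV_a\)-mean. Then \eqref{eq:green} holds, and
\[
\|G_af\|_{\Xa}\le C|\log a|\,\|f\| .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:parametrix} and the bound
\(\|s^{-1}\|\le Ca^{-1}\), every \(h\in\mathcal Z\) satisfies
\[
\|s^3K_ah\|\le Ca^3\|s^3h\|,\qquad \|K_ah\|\le C\|s^3h\| .
\]
Using the first inequality \(j\) times and the second once, we get
\begin{equation}\label{eq:powers}
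\|K_a^{j+1}h\|\le C(Ca^3)^j\|h\|,\qquad j\ge0 .
\end{equation}
Take \(h=(1-\beta_a)f\in\mathcal Z\). Once \(Ca^3\le\frac12\), the series
\(g=\sum_{j\ge0}K_a^jh\) converges in \(\mathcal Z\), and
\(\|g\|\le C\|f\|\). Now \(L_aP_ag=(I-K_a)g=h\), which says that
\(A_aP_ag=f\). Subtracting the average gives~\eqref{eq:green}. The
estimate is the first bound of Proposition~\ref{prop:parametrix}, applied
to \(g\).
\end{proof}

\section{The series for the Calabi--Yau potential}\label{sec:series}

What remains is the majorant argument of~\cite{FLXY}, followed by Calabi's
uniqueness argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Formula~\eqref{eq:green} was proved in Theorem~\ref{thm:green}. The
residual \(f_a\) has zero mean by~\eqref{eq:residual}. For smooth \(u\)
and \(v\), so does \(Q_a(u,v)\), by Stokes' theorem.
Thus~\eqref{eq:recursion} defines smooth functions of zero mean.

With \(H_u=\omega_a^{-1}\ddc u\), we have
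\(Q_a(u,v)=\frac12\bigl(\tr H_u\tr H_v-\tr(H_uH_v)\bigr)\). Hence
\(\|Q_a(u,v)\|\le C\|u\|_{\Xa}\|v\|_{\Xa}\). By Theorem~\ref{thm:green}
and~\eqref{eq:elementary}, there are constants \(C_1,C_2\) such that
\[
\|U_{a,1}\|_{\Xa}\le\eta,\qquad
\|G_aQ_a(u,v)\|_{\Xa}\le\gamma\,\|u\|_{\Xa}\|v\|_{\Xa},
\]
where \(\eta=C_1a^4|\log a|\) and \(\gamma=C_2|\log a|\). The recurrence
\(\Cat_{n-1}=\sum_{j=1}^{n-1}\Cat_{j-1}\Cat_{n-j-1}\) now gives, by
induction,
\[
\|U_{a,n}\|_{\Xa}\le\Cat_{n-1}\eta^n\gamma^{n-1}
\le\eta\,(4\eta\gamma)^{n-1}.
\]
This proves~\eqref{eq:coefficients}, since \(|\log a|\le a^{-1}\).

Choose \(a_0\) so that \(4\eta\gamma\le\frac12\) and \(2\eta<1\) for
\(a<a_0\). Then \(u=\sum_nU_{a,n}\) converges absolutely, has zero mean,
and satisfies \(\|u\|_{\Xa}\le2\eta<1\). In particular,
\(\omega=\omega_a+\ddc u\) is positive. Apply \(A_a\)
to~\eqref{eq:recursion} and sum over \(n\). By absolute convergence the
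result is~\eqref{eq:MA}, so \(\omega^2/2=c_a\mu\). Comparison
with~\eqref{eq:CY} gives
\[
\ddc(u-v_a)\wedge(\omega+\omega_{\mathrm{CY},a})=0 .
\]
This is a linear elliptic equation for the \(C^2\) function \(u-v_a\),
with continuous coefficients and no zeroth-order term. By the strong
maximum principle~\cite[Theorem~3.5]{GT}, its solutions on a closed
connected manifold are constant. Since \(u\) and \(v_a\) have zero mean,
\(u=v_a\).
\end{proof}

\begin{remark}[Truncation and scope]
Stopping the recursion after \(m\) terms leaves an error of at most
\(2\eta(4\eta\gamma)^m\) in \(\Xa\), and \eqref{eq:powers} bounds the tail
of the series for \(G_a\). The estimate for \(v_a\) is optimal up to the
logarithm, because \(\det(I+H_{v_a})=1-8\pi^2a^4\) wherever \(\beta_a=0\).
As in~\cite{FLXY}, no numerical value of \(a_0\) is claimed.
\end{remark}

\appendix
\section{The Green kernel of the Eguchi--Hanson metric}\label{app:kernel}

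We prove Lemma~\ref{lem:page}. By invariance, we may fix
\(w=(\sqrt{\rho'},0)\) and differentiate in \(z\). Then
\(q=|z_2|^2/\rho\). With
\[
b=\operatorname{Re}(z_1^2),\qquad k=RR'+a^4,\qquad W=R-a^4q/R,
\]
definition~\eqref{eq:D} gives
\begin{equation}\label{eq:dD}
D=\rho^2+\rho'^2+2kq-2\rho'b,\qquad
\tfrac12\,dD=(R+R'q)\,dR+k\,dq-\rho'\,db .
\end{equation}

\subsection{Derivatives of the coordinates}
The metric has Euclidean volume form, so its divergence is the Euclidean
one. By~\eqref{eq:eigenvalues}, its gradient is the Euclidean gradient
\(\nabla_0\), multiplied by \(R/\rho\) along \(\mathbb Cz\) and by
\(\rho/R\) along \((\mathbb Cz)^\perp\). Since \(R\) is radial and \(q\)
is constant on complex lines, we have, as real vector fields,
\[
\nabla R=2z,\qquad \nabla q=\frac2R\bigl((0,z_2)-qz\bigr).
\]
The function \(b\) is pluriharmonic. Its Euclidean gradient
\(\nabla_0b=2(\bar z_1,0)\) has squared length \(4\rho(1-q)\), of which
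the fraction \(1-q\) lies along \(\mathbb Cz\). These facts give
\[
\begin{aligned}
|\nabla R|^2&=4\rho^2/R, &\quad \nabla R\cdot\nabla q&=0,
&\quad \Delta R&=8,\\
|\nabla q|^2&=4q(1-q)/R, & \nabla R\cdot\nabla b&=4b,
& \Delta q&=4(1-2q)/R,\\
|\nabla b|^2&=4(1-q)W, & \nabla q\cdot\nabla b&=-4qb/R,
& \Delta b&=0 .
\end{aligned}
\]

\subsection{Harmonicity and the gradient bound}
Substitute this table into~\eqref{eq:dD}, and use \(\rho^2=R^2-a^4\) and
\(\rho'^2=R'^2-a^4\). We find
\begin{align}
\Delta D&=16(R+R'q)+\frac{8\rho^2+8k(1-2q)}{R}=8N+16W,
\label{eq:lapD}\\
\nabla R\cdot\nabla D&=\frac{8\rho^2(R+R'q)}{R}-8\rho'b=4D-4N(N-2W),
\label{eq:RD}\\
\tfrac1{16}|\nabla D|^2
&=\frac{\rho^2(R+R'q)^2+k^2q(1-q)}{R}
+\bigl(\rho'^2(1-q)-2\rho'b\bigr)W=WD .
\label{eq:gradD}
\end{align}
The last equality uses
\[
\rho^2(R+R'q)^2+k^2q(1-q)=(R^2-a^4q)\bigl(\rho^2+(\rho'^2+2k)q\bigr).
\]
On both sides of this identity, the coefficients of \(1\), \(q\) and
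\(q^2\) are \(\rho^2R^2\), \(2R^3R'+R^2R'^2+a^8\) and
\(-a^4(R'^2+2RR'+a^4)\), respectively.

Since \(\nabla N=\nabla R\), equations \eqref{eq:lapD}--\eqref{eq:gradD}
give, away from \(y\),
\[
\begin{aligned}
D^2\Delta(N/D)
&=8D-2\nabla R\cdot\nabla D-N\Delta D+2N|\nabla D|^2/D\\
&=8N(N-2W)-N(8N+16W)+32NW=0 .
\end{aligned}
\]
By continuity, all these identities also hold on the exceptional curve.
Moreover, \(|\nabla R|\le2s\), \(|\nabla D|\le4s\sqrt D\) and
\(\sqrt D\le N\). Hence \(|\nabla(N/D)|\le6sND^{-3/2}\), which gives the
gradient bound because \(6<\pi^2\).

\subsection{The singularity}
The smooth function \(D\) attains its minimum \(0\) at \(y\), where
\(W=R'\) and \(N=2R'\). Let \(H\) be its real Hessian there. Comparing
quadratic terms in~\eqref{eq:gradD} gives \(H^2=8R'H\), and
\eqref{eq:lapD} gives \(\tr H=32R'\). So all four eigenvalues of \(H\)
equal \(8R'\). In normal coordinates \(\zeta\) at \(y\), it follows that
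\[
D=4R'|\zeta|^2+O(|\zeta|^3),\qquad
\Gamma_a=\frac1{2\pi^2|\zeta|^2}+O(|\zeta|^{-1}),
\]
and the gradient of the last remainder is \(O(|\zeta|^{-2})\). The flux of
\(-\frac12\nabla\Gamma_a\) out of a small sphere about \(y\) therefore
tends to \(1\). Green's identity now gives
\(-\frac12\Delta_x\Gamma_a=\delta_y\). \qed

\end{document}
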